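\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\def\A{\mathbb A}
\def\C{\mathbb C}
\def\F{\mathbb F}
\def\P{\mathbb P}
\def\Q{\mathbb Q}
\def\Z{\mathbb Z}
\def\Gm{\mathbb G_m}
\def\cF{\mathcal F}
\def\cA{\mathcal A}
\newcommand{\Mb}[1]{\overline{M}_{#1}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\CH}{CH}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{thmquote}{Theorem}
\renewcommand{\thethmquote}{\Alph{thmquote}}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{definition}
\newtheorem{exa}[lem]{Example}
\theoremstyle{remark}
\newtheorem{rem}[lem]{Remark}

\begin{document}

\title{Stable rationality of twisted moduli spaces of pointed curves of genus zero}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
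An \'etale algebra of degree $n$ over a field defines a twisted form of
$\Mb{0,n}$. For every $n\geq 5$, we determine the forms whose Picard
lattice is invertible: a Sylow $2$-subgroup of the Galois group must have
the same pattern of fixed points on the markings as on the vertices of a
regular polygon. No other form is stably or retract rational. We prove that
this condition is equivalent to retract rationality when $4\nmid n$, and to
universal triviality of the Chow group of zero-cycles when $8\nmid n$ or
$n=8$. Over a finite field, all these forms are stably rational when
$16\nmid n$.
\end{abstract}

\section{Introduction}

Every del Pezzo surface of degree five is rational over its field of
definition, by a theorem of Enriques, Manin and Swinnerton-Dyer \cite{sd}.
These surfaces are the twisted forms of $\Mb{0,5}$. More generally, an
\'etale algebra $E$ of degree $n$ defines a form $\Mb{E}$ of $\Mb{0,n}$, in
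which the Galois group $G\subset S_n$ of $E$ permutes the marked points. The
rationality problem asks which of these forms are rational, stably rational
or retract rational.

Florence and Reichstein \cite{fr} proved that the forms are rational for odd
$n$, over infinite fields. They also showed that for every even $n\geq6$
some forms are not even retract rational. Hassett, Tschinkel and Zhang
\cite{htz} found, for every even $n\geq 6$, a Klein four-group
$G\subset S_n$ with $H^1(G,\Pic\Mb{0,n})\neq0$. They also studied small
values of $n$ and gave rationality constructions, which cover in particular
all real forms. For $n=6$ the problem concerns the Segre cubic, whose
equivariant geometry was settled by Cheltsov, Tschinkel and Zhang
\cite{ctz}. To our knowledge, no criterion valid for all Galois groups was
known for any infinite set of even $n$.

In this paper, we give such a criterion. Let $P$ be a Sylow $2$-subgroup of
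$G$. We call $E$ {\it polygonal} if $P$ acts on a regular polygon with $2^j$
vertices in such a way that a subgroup of $P$ fixes a marking exactly when
it fixes a vertex. We show, for all $n\geq5$, that the Picard lattice of
$\Mb{E}$ is invertible if and only if $E$ is polygonal. In every other case
$\Mb{E}$ is not universally $\CH_0$-trivial, and so it is neither stably nor
retract rational.

We then prove converses. If $4\nmid n$, the form $\Mb{E}$ is retract
rational if and only if $E$ is polygonal, and it is stably rational if and
only if its Picard lattice is stably permutation. If $8\nmid n$ or $n=8$,
it is universally $\CH_0$-trivial if and only if $E$ is polygonal. For
nilpotent $G$, this is also equivalent to stable rationality. The full
statement is Theorem \ref{main}. It leaves some cases open, notably the
polygonal forms whose polygon needs sixteen or more vertices; see Remark
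\ref{open}.

The obstruction comes from the boundary divisors of $\Mb{0,n}$, which
resolve the lattice of integral vectors with even sum. This resolution and
the Grassmannian torsor of Section \ref{s_torus} are also used in
\cite{htz}, and the use of conics split by $E$ goes back to \cite{fr}. The
new ingredients are a classification of the $2$-groups for which that
lattice has a short permutation resolution, and a rational parametrization
of $M_{0,8}$ that respects all symmetries of the octagon. Cyclic and dihedral
groups play a similar role for norm one and multinorm one tori
\cite{em,hko}.

Throughout, $k$ is an arbitrary field with separable closure $k_s$. We write
$C_m$ for the cyclic group of order $m$ and $Q_8$ for the quaternion group.
The group $C_2^2$ counts as dihedral.

{\bf Plan of this paper:} Section \ref{s_forms} introduces the twisted
moduli spaces and compares them through forgetful morphisms. Section
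\ref{s_pic} reduces the invertibility of the Picard lattice to a question
about finite $2$-groups, which is answered in Section \ref{s_class}. In
Section \ref{s_models}, we construct birational models. The main theorem and
its corollaries are proved in Section \ref{s_main}.

\section{Twisted moduli spaces}
\label{s_forms}

We begin with the forms of $\Mb{0,n}$ and the standard facts on rationality
that we need.

\subsection{The twisted moduli problem}

Let $E=E_1\times\dots\times E_s$ be a product of finite separable field
extensions of $k$, of total degree $n\geq3$. Put
$$
N=\Hom_k(E,k_s),\qquad d=\gcd\,([E_1:k],\dots,[E_s:k]),
$$
and let $G$ be the image of ${\rm Gal}(k_s/k)$ in the symmetric group of
$N$. Note that $d$ divides $n$.

Twisting $\Mb{0,N}$ by this Galois action gives a smooth projective
$k$-variety $\Mb{E}$. Its open stratum $M_E$ parametrizes smooth conics $C$
together with a closed embedding ${\rm Spec}\,E\to C$. In characteristic
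zero and for $n\geq5$, every form of $\Mb{0,n}$ arises in this way, since
the automorphism group is $S_n$ \cite{bm}.

\subsection{Lattices and rationality}
\label{s_lat}

A lattice over $\Z$ or $\Z_p$ with an action of a finite group is a {\it
permutation} lattice if it has an invariant basis. It is {\it invertible} if
it is a direct summand of a permutation lattice, and {\it stably
permutation} if the complement can be taken to be a permutation lattice. We
write $L_p=L\otimes\Z_p$, and $L^*$ for the dual. We use the following
standard facts (cf.\ \cite{cts1}).
\begin{itemize}
\item[(L1)] If $A,B$ are permutation $\Gamma$-lattices, then
$H^1(\Gamma,A)=0$ and $\Ext^1_\Gamma(B,A)=0$. A class in $H^2(\Gamma,A)$
that vanishes on all cyclic subgroups is zero. These follow from Shapiro's
lemma.
\item[(L2)] If $P$ is a $p$-group, then every invertible $\Z_pP$-lattice is
a permutation lattice. This follows from the Krull--Schmidt theorem, since
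$\Z_p[P/H]$ is indecomposable.
\item[(L3)] A $\Z\Gamma$-lattice $L$ is invertible if and only if, for each
prime $p$, $L_p$ is a permutation lattice for a Sylow $p$-subgroup. For
``if'', choose a permutation lattice $B$ and a map $B\to L$ that is
surjective on the invariants of every subgroup. It splits $p$-adically over
each Sylow $p$-subgroup, so its extension class is zero.
\end{itemize}

A variety $X$ is {\it stably rational} if some $X\times\P^a$ is rational,
and {\it retract rational} if a dense open subset of $X$ is a retract of an
open subset of an affine space. A smooth projective $X$ is {\it universally
$\CH_0$-trivial} if $\deg:\CH_0(X_K)\to\Z$ is bijective for every field
$K\supset k$. All three properties are stable birational invariants.

\begin{thmquote}[\cite{ctp,cts2,gi}]
\label{q_rat}
Let $X$ be a smooth projective geometrically rational $k$-variety. Each of
the following conditions implies the next: $X$ is stably rational; $X$ is
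retract rational; $X$ is universally $\CH_0$-trivial; the Galois lattice
$\Pic X_{k_s}$ is invertible. If $X$ is stably rational, then $\Pic X_{k_s}$
is stably permutation.
\end{thmquote}

We recall why the last implication of the chain holds over any field. The
diagonal is rationally equivalent to $z\times X+Z$, with $z$ a zero-cycle
and $Z$ supported on $X\times D$ for a divisor $D$. The first term acts as
zero on $\Pic X_{k_s}$. Hence the identity of $\Pic X_{k_s}$ factors through
the free group on the components of $D_{k_s}$.

\subsection{Forgetful morphisms}

Let $E'$ be a second \'etale algebra of degree at least three, with Galois
set $N'$. Forgetting one set of markings or the other gives morphisms
$$
M_E\longleftarrow M_{E\times E'}\longrightarrow M_{E'} .
$$

\begin{lem}
\label{forget}
Let the Galois group act on $N$ and $N'$ through a finite group $\Gamma$.
Suppose that a $2$-subgroup of $\Gamma$ fixes a point of $N$ if and only if
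it fixes a point of $N'$. Then $M_E$ and $M_{E'}$ are stably birational.
\end{lem}

\begin{proof}
Let $C$ be the universal conic over $K=k(M_E)$, and let $K'$ be a factor of
$E'\otimes K$. The image of the Galois group of $K'$ in $\Gamma$ fixes a
point of $N'$, so its Sylow $2$-subgroups fix points of $N$. Hence $E$ maps
to an extension of $K'$ of odd degree. The conic $C$ has a point over that
extension, and therefore over $K'$.

The generic fiber of $M_{E\times E'}\to M_E$ is a dense open subset of the
product of the Weil restrictions $R_{K'/K}(C_{K'})\cong R_{K'/K}\P^1$. It is
therefore rational over $K$. The same argument applies to the other
morphism.
\end{proof}

\section{The Picard lattice}
\label{s_pic}

In this section, $n\geq5$ and $L=\Pic(\Mb{E})_{k_s}=\Pic\Mb{0,N}$. We
compare $L$ with a lattice of rank $n$.

\subsection{Boundary divisors}

For $I\subset N$ with $2\leq|I|\leq n-2$, let $D_I=D_{N\setminus I}$ be the
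corresponding boundary divisor.

\begin{thmquote}[Keel, \cite{ke}]
\label{q_keel}
The group $L$ is free of rank $2^{n-1}-\binom n2-1$. It is generated by the
$D_I$, subject to the relations
$$
\sum_{a,b\in I;\ c,e\notin I}D_I=\sum_{a,c\in I;\ b,e\notin I}D_I
\qquad (a,b,c,e\in N\ \text{distinct}).
$$
\end{thmquote}

For any finite set $N$, let $\Z[N]$ have basis $(e_i)_{i\in N}$, and put
$$
\Lambda_N=\Big\{\sum a_ie_i\in\Z[N]\ \Big|\ \sum a_i\ \text{is even}\Big\}.
$$
Let $\Pi$ be the permutation lattice on the divisors $D_I$ with
$3\leq |I|\leq n-3$.

\begin{lem}
\label{seq}
There is an equivariant exact sequence
\begin{equation}
\label{e_seq}
0\to\Pi\to L\to\Lambda_N\to0,\qquad D_{ij}\mapsto e_i+e_j .
\end{equation}
\end{lem}

\begin{proof}
The cokernel of $\Pi\to L$ is generated by the $D_{ij}$, with the relations
$D_{ab}+D_{ce}=D_{ac}+D_{be}$. So it maps onto $\Lambda_N$. Number the
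elements of $N$. In the cokernel, we have $D_{ij}=D_{1i}+D_{2j}-D_{12}$ for
$i,j\geq3$, and $D_{2j}=D_{23}+D_{1j}-D_{13}$ for $j\geq4$. Thus it is
generated by the $n$ classes $D_{12},\dots,D_{1n},D_{23}$, and it is
isomorphic to $\Lambda_N$. The map $\Pi\to L$ is injective because
${\rm rk}\,\Pi={\rm rk}\,L-n$.
\end{proof}

\begin{lem}
\label{flasque}
We have $H^1(H,L^*)=0$ for every subgroup $H\subset G$.
\end{lem}

\begin{proof}
By (L1) and the dual of (\ref{e_seq}), it suffices to show that every
$c\in H^1(H,\Lambda_N^*)$ maps to zero in $H^1(H,L^*)$. Here
$\Lambda_N^*=\Z^N+\Z\,(\frac12,\dots,\frac12)$. By (L1), the class $c$ is
determined by its image $\chi\in H^1(H,\Z/2)=\Hom(H,\Z/2)$. We may assume
that $\chi\neq0$.

Represent $c$ by a cocycle $h\mapsto hw-w$ with $w\in\Q^N$. If $h$ fixes a
point of $N$, one coordinate of $hw-w$ is zero, so $\chi(h)=0$. Hence there
is a subset $I\subset N$ with $hI=I$ when $\chi(h)=0$, and
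$hI=N\setminus I$ otherwise. It has $n/2\geq3$ elements. Let $v\in\Q^N$ be
half the indicator function of $I$. The cocycle $h\mapsto hv-v$ takes values
in $\Lambda^*_N$ and has image $\chi$, so it represents $c$.

Put $\gamma(D_{ij})=1$ for $i\in I$ and $j\notin I$, put $\gamma(D_I)=2$,
and let $\gamma$ vanish on the other boundary divisors. On each side of a
relation of Theorem \ref{q_keel}, $\gamma$ takes the value $\min(t,4-t)$,
where $t=|I\cap\{a,b,c,e\}|$. So $\gamma$ is an $H$-invariant element of
$L^*$. The functional $v+\gamma/2$ is integral on every boundary divisor,
and its coboundary is $h\mapsto hv-v$.
\end{proof}

\subsection{Admissible sets}

Let $P$ be a finite $2$-group. We call a non-empty finite $P$-set $N$ {\it
admissible} if there is an exact sequence
\begin{equation}
\label{e_adm}
0\to A\to B\to\Lambda_N\otimes\Z_2\to0
\end{equation}
in which $A$ and $B$ are permutation $\Z_2P$-lattices.

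\begin{prop}
\label{pic_adm}
The $G$-lattice $L$ is invertible if and only if $N$ is admissible for a
Sylow $2$-subgroup $P$ of $G$.
\end{prop}

\begin{proof}
If $L$ is invertible, then (\ref{e_seq}) and (L2) give a sequence
(\ref{e_adm}).

Conversely, given (\ref{e_adm}), form the fiber product of $B$ and $L_2$
over $\Lambda_N\otimes\Z_2$. It is an extension of $B$ by $\Pi_2$, which
splits by (L1). It is also an extension of $L_2$ by $A$, which splits
because
$$
\Ext^1_{\Z_2P}(L_2,\Z_2[P/H])=H^1(H,L^*)\otimes\Z_2=0 .
$$
Thus $L_2\oplus A\cong B\oplus\Pi_2$, and $L_2$ is a permutation lattice for
$P$. For odd $p$ we have $\Lambda_N\otimes\Z_p=\Z_p[N]$, and hence
$L_p\cong\Pi_p\oplus\Z_p[N]$. Now apply (L3).
\end{proof}

\section{Classification of admissible sets}
\label{s_class}

We now show that the admissible sets are exactly those modelled on regular
polygons. In this section, $P$ is a finite $2$-group and all lattices,
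including $\Lambda_N$, are taken over $\Z_2$.

\subsection{Families of subgroups}

The {\it family} of a non-empty finite $P$-set $N$ is
$$
\cF=\{H\subset P\mid N^H\neq\emptyset\}.
$$
It is closed under conjugation and under passing to subgroups.

\begin{lem}
\label{family}
\begin{enumerate}
\item If $N$ and $N'$ have the same family, then
$\Lambda_N\oplus\Z_2[N']\cong\Lambda_{N'}\oplus\Z_2[N]$, and $N$ is
admissible if and only if $N'$ is.
\item If $Z\subset P$ is normal, then
$\Lambda_N^Z=\Lambda_{N^Z}\oplus\Z_2[N\setminus N^Z]^Z$.
\item An admissible $P$-set $N$ is admissible for every subgroup of $P$. If
$Z\in\cF$ is normal in $P$, then $N^Z$ is an admissible $P/Z$-set.
\end{enumerate}
\end{lem}

\begin{proof}
The existence of a resolution as in (\ref{e_adm}) is unaffected by adding
or removing a permutation summand. Indeed, suppose that
$0\to A\to B\to\Lambda\oplus B'\to0$ is exact, with $A,B,B'$ permutation
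lattices. Then the kernel of $B\to\Lambda$ is isomorphic to $A\oplus B'$ by
(L1).

(1) There is an equivariant map $\phi:N'\to N$. The vectors
$e_i-e_{\phi(i)}$, $i\in N'$, span a complement of $\Lambda_N$ in
$\Lambda_{N\sqcup N'}$. Hence
$\Lambda_{N\sqcup N'}\cong\Lambda_N\oplus\Z_2[N']$, and we conclude by
symmetry.

(2) The orbits of $Z$ in $N\setminus N^Z$ have even length.

(3) The first assertion is clear. For the second, take $Z$-invariants in
(\ref{e_adm}). The sequence stays exact by (L1), and (2) applies.
\end{proof}

We may therefore speak of {\it admissible families}. The {\it kernel} of
$\cF$ is the intersection $K$ of its maximal members, and $\cF$ is {\it
faithful} if $K=1$. The kernel is a normal subgroup and belongs to $\cF$.
The family of the $P/K$-set $N^K$ is faithful, and a subgroup $H$ lies in
$\cF$ if and only if $HK/K$ lies in that family.

\subsection{Polygons}
\label{s_poly}

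Let $r\geq2$ be a power of two. The {\it $r$-gon} is the set $\Z/r$ with the
group $\Delta_r$ of permutations $i\mapsto\pm i+a$. A $P$-set is {\it
polygonal} if it has the same family as the $r$-gon, for some $r$ and some
homomorphism $P\to\Delta_r$.

\begin{exa}
\label{list}
The following faithful families are polygonal. Here $\ell$ is the least
index of a member of the family.
\begin{center}
\begin{tabular}{l|l|c|c|l}
group & maximal members & $\ell$ & $r$ & action on $\Z/r$\\ \hline
trivial & $1$ & $1$ & $2$ & trivial\\
$C_m$, $m\geq2$ & $1$ & $m$ & $m$ & $i+a$\\
dihedral, order $2m\geq4$ & $1$ & $2m$ & $2m$ & $i+2a,\ -i+2a+1$\\
dihedral, order $2m\geq8$ & one class of reflections & $m$ & $m$ & $\pm i+a$\\
dihedral, order $2m\geq4$ & both classes of reflections & $m$ & $2m$ & $\pm i+2a$
\end{tabular}
\end{center}
For $C_2^2$, the last row means that the maximal members are two of the
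three subgroups of order two.
\end{exa}

\begin{lem}
\label{poly_adm}
Every polygonal set is admissible.
\end{lem}

\begin{proof}
By Lemma \ref{family}, we may take $N=\Z/r$ with $r=2m$. The vectors
$e_i+e_{i+m}$ span a permutation sublattice $B_0\subset\Lambda_N$. Identify
$\Z_2[N]/B_0$ with $\Z_2[x]/(x^m+1)$ by $e_i\mapsto x^i$. Then
$\Lambda_N/B_0$ is the ideal generated by $x-1$. It has the basis
$b_i=e_{i+1}-e_i$, $0\leq i<m$, which $\Delta_r$ permutes up to sign.

Let $B_1$ be the permutation lattice on the set $\{\pm b_i\}$. The kernel
$A$ of $B_1\to\Lambda_N/B_0$ is the permutation lattice with basis
$[b_i]+[-b_i]$. By (L1), this map lifts to $B_1\to\Lambda_N$. We obtain an
exact sequence $0\to A\to B_0\oplus B_1\to\Lambda_N\to0$.
\end{proof}

\subsection{Groups of order at most eight}

\begin{lem}
\label{small}
\begin{enumerate}
\item The family of all proper subgroups of $C_2^2$ is not admissible.
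\item The group $Q_8$ has no faithful admissible family.
\end{enumerate}
\end{lem}

\begin{proof}
In each case, suppose that a sequence (\ref{e_adm}) exists.

(1) Let $c\in H^1(P,\Lambda_N)$ be the image of $1\in\F_2$ under the
boundary map of $0\to\Lambda_N\to\Z_2[N]\to\F_2\to0$. Its restriction to a
subgroup $H$ vanishes exactly when $H\in\cF$. So $c$ is non-zero, but it
vanishes on all cyclic subgroups. Since $H^1(P,\Lambda_N)$ embeds in
$H^2(P,A)$, this contradicts (L1).

(2) Every non-trivial subgroup of $Q_8$ contains the center. Hence
$\cF=\{1\}$, and we may take $N=P$. The sequence
$0\to\Z_2[P]\to\Lambda_N^*\to\F_2\to0$ identifies $H^2(H,\Lambda^*_N)$ with
$H^2(H,\F_2)$ for all subgroups $H$. A non-zero character $Q_8\to\Z/2$ does
not lift to $\Z/4$, but its restriction to each cyclic subgroup does. Its
Bockstein is therefore a non-zero class in $H^2(P,\Lambda_N^*)$ that
vanishes on all cyclic subgroups. By the dual of (\ref{e_adm}), this group
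embeds in $H^2(P,B^*)$, which again contradicts (L1).
\end{proof}

For abelian groups, we count free summands. Let $P$ be abelian, and let
$\mathfrak m$ be the maximal ideal of $\Z_2P$. For a $P$-lattice $W$, put
$$
\nu_P(W)=\dim_{\F_2}\ W\Big/\Big(\mathfrak mW+\sum_{H\neq1}W^H\Big).
$$
Then $\nu_P(\Z_2[P/H])$ is $1$ for $H=1$ and $0$ otherwise. For a $P$-set
$N$, put
$$
\delta_P(N)=\nu_P(\Z_2[N])-\nu_P(\Lambda_N).
$$
This number is zero for $N=\emptyset$. Otherwise it depends only on the
family of $N$, by Lemma \ref{family}(1).

\begin{lem}
\label{count}
Let $P$ be abelian, let $V\subset P$ have index two, and let $N$ be
admissible. Then
\begin{equation}
\label{e_count}
\delta_V(N)=2\,\delta_P(N)+\sum_{g\notin V,\ g^2=1}
\big(\delta_{P/\langle g\rangle}(N^g)-\delta_P(N)\big).
\end{equation}
\end{lem}

\begin{proof}
Let $0\to A\to B\to W\to0$ be an exact sequence of lattices, with $A$ and
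$B$ permutation lattices. We claim that $\nu_P(W)=\nu_P(B)-\nu_P(A)$. Write
$A=F\oplus A'$, where $F$ is free and $A'$ has no free summand. The quotient
$B/F$ is torsion free, and an extension of a lattice by a free module
splits. So $B\cong F\oplus B/F$. The image of $A'$ lies in
$\sum_{H\neq1}(B/F)^H$, and each map $(B/F)^H\to W^H$ is onto by (L1). Hence
$\nu_P(W)=\nu_P(B/F)$, which proves the claim.

Now consider the identity
$$
\nu_V(W)=2\,\nu_P(W)+\sum_{g\notin V,\ g^2=1}
\big(\nu_{P/\langle g\rangle}(W^g)-\nu_P(W)\big).
$$
It holds for $W=\Z_2[P/H]$. Indeed, both sides are $2$ if $H=1$, are $1$ if
$H$ is generated by an involution outside $V$, and are $0$ otherwise. By the
claim, applied to $P$, $V$ and the groups $P/\langle g\rangle$, it also
holds for $W=\Lambda_N$. Subtract this from the identity for $\Z_2[N]$ and
use Lemma \ref{family}(2).
\end{proof}

\begin{lem}
\label{values}
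Let $V=C_2^2$, and let $N$ be an admissible $V$-set with $V\notin\cF$.
Suppose that $\cF$ contains exactly $s$ subgroups of order two. Then
$s\leq2$ and $\delta_V(N)=1-s$.
\end{lem}

\begin{proof}
The bound is Lemma \ref{small}(1).

If $s=0$, take $N=V$. The lattice $\Lambda_N$ is generated by the vectors
$e_g+e_h$ with $g\neq h$, and such a vector is fixed by $gh$. So
$\nu_V(\Lambda_N)=0$ and $\delta_V(N)=1$.

If $s=1$, take $N=V/\langle x\rangle$. Then $x$ acts trivially, and
$\delta_V(N)=0$.

If $s=2$, take $N=V/\langle x\rangle\sqcup V/\langle y\rangle$, so that
$\nu_V(\Z_2[N])=0$. The coordinate sums of a vector of $\Lambda_N$ on the
two orbits have the same parity. This parity is an invariant surjection
$\Lambda_N\to\F_2$. It kills $\Lambda_N^g$ for every $g\neq1$, since $g$
swaps the two points of at least one orbit. Its kernel is contained in
$\Lambda_N^x+\Lambda_N^y$. So $\nu_V(\Lambda_N)=1$ and $\delta_V(N)=-1$.
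\end{proof}

\begin{lem}
\label{eight}
The groups $C_4\times C_2$ and $C_2^3$ have no faithful admissible family.
\end{lem}

\begin{proof}
Suppose that $N$ is admissible and that its family $\cF$ is faithful.

Let $P=C_4\times C_2$. Let $V$ be its subgroup $C_2^2$, and let $z$ be its
non-trivial square. By (\ref{e_count}), $\delta_V(N)$ is even. Some maximal
member $H$ of $\cF$ does not contain $z$, and so $|H|\leq2$. Then
$H\subsetneq V$, and $V\notin\cF$. If $H=1$, we have $s=0$ in Lemma
\ref{values}. If $|H|=2$, another maximal member is non-trivial and does not
contain $H$, so $s=2$. In both cases $\delta_V(N)$ is odd, a contradiction.

Let $P=C_2^3$, and note that $P\notin\cF$. Let $S$ be the set of involutions
that fix a point of $N$. Let $t$ be the number of members of $\cF$ of order
four, and let $t_g$ be the number of those that contain $g$. For $g\in S$,
Lemma \ref{values} applied to $P/\langle g\rangle$ gives $t_g\leq2$ and
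$\delta_{P/\langle g\rangle}(N^g)=1-t_g$. For an involution $g\notin S$, we
have $t_g=0$ and $\delta_{P/\langle g\rangle}(N^g)=0$. In particular, some
subgroup $V$ of order four is not in $\cF$. Each member of order four has
two elements outside $V$, so (\ref{e_count}) reads
$$
1-|S\cap V|=-2\,\delta_P(N)+|S\setminus V|-2t ,
$$
that is, $2\,\delta_P(N)=|S|-2t-1$. Thus $|S|$ is odd, and $\cF\neq\{1\}$.
We may then delete the free orbits from $N$ without changing $\cF$. This
shows that $\delta_P(N)\leq0$, and so $|S|\leq2t+1$.

If $t=0,1,2$, it follows that $|S|=1,3,5$ respectively. The maximal members
are then one subgroup of order two, one of order four, or two of order four.
In each case $\cF$ is not faithful. If $t\geq3$, three members of order four
have no common involution, so together they contain six involutions. Hence
$|S|=7$. By Lemma \ref{small}(1), every subgroup of order four lies in
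$\cF$, which contradicts the choice of $V$.
\end{proof}

\subsection{Arbitrary $2$-groups}

We use the following classical fact \cite[Theorem 5.4.10]{go}: a finite
$2$-group whose normal abelian subgroups are all cyclic is cyclic, dihedral,
generalized quaternion or semidihedral.

\begin{lem}
\label{central}
Let $\cF$ be a faithful admissible family that contains a central subgroup
of order two. Then $P\cong C_2^2$, and $\cF$ has exactly two maximal
members, both of order two.
\end{lem}

\begin{proof}
We use induction on $|P|$. Let $z$ be any central involution with
$\langle z\rangle\in\cF$. By faithfulness, some maximal member $H$ does not
contain $z$. We claim that $H$ has index two.

If not, choose a subgroup $M$ of index two that contains
$H\langle z\rangle$. Let $K$ be the kernel of the restriction of $\cF$ to
$M$. Then $K\subset H$, $K$ is normal in $P$, and $K\langle z\rangle\in\cF$.
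By induction, $M/K\cong C_2^2$, and the maximal members of its family are
$H/K$ and $K\langle z\rangle/K$. Conjugation by $P$ preserves this pair and
fixes $z$, so $M/K$ is central in $P/K$. Hence $P/K$ is a non-cyclic abelian
group of order eight. Its family is admissible. It is also faithful, because
$H/K$ is a maximal member of order two and is not the only maximal member.
This contradicts Lemma \ref{eight}, and the claim follows.

Every non-trivial normal subgroup of $P$ contains a central involution. So,
for every non-trivial normal subgroup in $\cF$, some member of index two
does not contain it. Choose a member $H_1$ of index two. Since $P\notin\cF$,
we have $|P|\geq4$ and $H_1\neq1$. So there is a second member $H_2$ of
index two. If $H_1\cap H_2\neq1$, there is a third one, $H_3$, that does not
contain $H_1\cap H_2$. Then $P/(H_1\cap H_2\cap H_3)\cong C_2^3$ has a
faithful admissible family, contrary to Lemma \ref{eight}. Hence
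$P\cong C_2^2$, and Lemma \ref{small}(1) completes the proof.
\end{proof}

\begin{prop}
\label{class}
A non-empty finite $P$-set is admissible if and only if it is polygonal. The
faithful admissible families are those of Example \ref{list}.
\end{prop}

\begin{proof}
By Lemma \ref{poly_adm} and passage to the quotient by the kernel, it
suffices to show that a faithful admissible family $\cF$ appears in Example
\ref{list}. We use induction on $|P|$. By Lemma \ref{central}, we may assume
that $\cF$ contains no non-trivial central subgroup, and hence no
non-trivial normal subgroup.

Let $M\subset P$ have index two. The kernel of the restriction of $\cF$ to
$M$ is normal in $P$ and lies in $\cF$, so it is trivial. By induction, $M$
is cyclic or dihedral. Together with Lemmas \ref{small} and \ref{eight},
this shows that $P$ has no subgroup isomorphic to $Q_8$, $C_4\times C_2$ or
$C_2^3$.

If $P$ has a non-cyclic normal abelian subgroup, that subgroup is therefore
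$C_2^2$ and is its own centralizer. Then $|P|\leq8$, and $P$ is dihedral.
Otherwise $P$ is cyclic or dihedral, because generalized quaternion and
semidihedral groups contain $Q_8$.

If $P$ is abelian, then $\cF=\{1\}$. If $P$ is dihedral of order at least
eight, every non-trivial subgroup that does not contain the center is
generated by a reflection. So $\cF$ appears in Example \ref{list}.
\end{proof}

\section{Birational models}
\label{s_models}

This section relates $M_E$ to algebraic tori in two different ways.

\subsection{The case $4\nmid d$}
\label{s_torus}

\begin{prop}
\label{torus}
Let $n\geq5$ and $4\nmid d$. Let $0\to A\to B\to\Lambda_N\to0$ be an exact
sequence of $\Z G$-lattices, with $B$ a permutation lattice. Then $M_E$ is
stably birational to the torus $T$ with character lattice $A$.
\end{prop}

\begin{proof}
Let $1\to S\to R\to T\to1$ be the dual sequence of tori. Then $R$ is
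quasi-trivial and $S=(R_{E/k}\Gm)/\mu_2$. Let $Y\subset\bigwedge^2E$ be the
variety of decomposable bivectors whose Pl\"ucker coordinates $p_{ij}$ over
$k_s$ are all non-zero. The torus $S$ acts on $p_{ij}$ by the character
$e_i+e_j$, and these characters generate $\Lambda_N$. So the action is free.
The Gelfand--MacPherson map, which sends a $2\times n$ matrix to the
configuration of its columns in $\P^1$, makes $Y$ an $S$-torsor over $M_E$.

Put $Z=(Y\times R)/S$. It is an $R$-torsor over $M_E$, so it is birational
to $M_E\times R$ by Hilbert's Theorem 90. The torus $R$ is rational.

The generic fiber of $Z\to T$ is the twist of $Y$ by an $S$-torsor over
$K=k(T)$. Let $\cA$ be the central simple $K$-algebra of degree $n$ obtained
from this torsor through $S\to{\rm PGL}(E)$. The fiber is a $\Gm$-torsor
over a dense open subset of a twisted Grassmannian, namely the variety of
ideals of reduced dimension two in $\cA$.

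The class of $\cA$ comes from the fppf group $H^2(K,\mu_2)$, so its index is
a power of two. Since $S$ centralizes $E\subset{\rm End}(E)$, the algebra
$\cA$ contains $E\otimes K$ as a maximal \'etale subalgebra. So its index
divides every $[E_i:k]$. Hence the index divides two, and the twisted
Grassmannian has a $K$-point. A projective homogeneous variety with a
rational point is rational, by the Bruhat decomposition. Thus $Z$ is stably
birational to $T$.
\end{proof}

\subsection{The octagon}

\begin{prop}
\label{octagon}
If $N=\Z/8$ and $G\subset\Delta_8$, then $M_E$ is rational over $k$.
\end{prop}

\begin{proof}
We construct a $\Delta_8$-equivariant birational map from $M_{0,8}$ to a
torus, and then twist it.

\paragraph*{Step 1.} Consider the five-dimensional torus
$$
Y=\{(x_i)\in\Gm^{\Z/8}\mid x_0x_4=x_2x_6,\ \ x_1x_5=x_3x_7\}/\Gm .
$$
The group $\Delta_8$ acts on $Y$ by permuting the coordinates. Regarding the
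$x_i$ as points of $\P^1$ gives an equivariant rational map
$Y\dashrightarrow M_{0,8}$. We claim that it identifies $M_{0,8}$
birationally with the quotient of $Y$ by inversion.

Given eight distinct points $x_i\in\P^1$, there is a unique involution
$\iota_0$ that exchanges $x_0$ with $x_4$ and $x_2$ with $x_6$. Define
$\iota_1$ in the same way from the odd indices. Let $U\subset M_{0,8}$ be
the open set on which the ratio of the eigenvalues of $\iota_0\iota_1$ is
not $\pm1$, and no $x_i$ is fixed by $\iota_0\iota_1$. Each $\iota_j$
conjugates $\iota_0\iota_1$ to its inverse, so over $U$ it exchanges the two
fixed points of $\iota_0\iota_1$.

Ordering these fixed points defines an \'etale double cover of $U$. Placing
them at $0$ and $\infty$ determines a coordinate up to scaling, in which
$\iota_j(x)=a_j/x$. The double cover is thus the non-empty open subset of
$Y$ on which the $x_i$ are distinct and $x_0x_4\neq\pm x_1x_5$. Its deck
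transformation is the inversion. This proves the claim.

\paragraph*{Step 2.} For a side $e=\{i,i+1\}$ of the octagon, let $e'$ be
the opposite side. Put $z_e=x_a/x_b$, where $a$ is the even vertex of $e$
and $b$ is the odd one. Then $z_ez_{e'}=x_0x_4/(x_1x_5)$ for every $e$. This
gives a homomorphism from $Y$ to the torus
$$
T=\{(z_e)\in\Gm^{8}\mid \mu:=z_ez_{e'}\ \text{does not depend on}\ e\}.
$$
It is an isomorphism, since the $z_e$ for five consecutive sides are free
coordinates on both tori. An element of $\Delta_8$ acts by permuting the
sides, followed by inversion if it exchanges even and odd vertices. On the
quotient by inversion, only the permutation of the sides remains. From now
on, we let $\Delta_8$ act on $T$ by permuting the sides.

\paragraph*{Step 3.} Put
$$
y_e=\frac{z_e+\mu}{(1+z_e)(1+\mu)} .
$$
These functions are invariant under inversion, and $\Delta_8$ permutes them.
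From $z_e+\mu=z_e(1+z_{e'})$ we get
$$
y_ey_{e'}=\frac{\mu}{(1+\mu)^2}.
$$
So $z\mapsto y$ is an equivariant rational map $T\dashrightarrow T$. By the
last equation, $\mu$ has degree at most two over $k(y)$. Moreover, $z_e$ is
a fractional linear function of $y_e$ over $k(\mu)$. Hence
$[k(z):k(y)]\leq2$. It follows that the map is dominant and that $k(y)$ is
the fixed field of the inversion. Therefore $M_{0,8}$ is equivariantly
birational to $T$.

\paragraph*{Step 4.} After twisting, $M_E$ is birational to a form $T_E$ of
$T$ that contains the diagonal $\Gm$. Number the sides cyclically. The
character lattice of $T_E/\Gm$ has the basis $u_j=y_{j+1}/y_j$,
$0\leq j\leq3$. Since $u_{j+4}=u_j^{-1}$, the group $\Delta_8$ permutes this
basis up to inversion. So $T_E/\Gm$ is a product of Weil restrictions of
one-dimensional tori, and it is rational. By Hilbert's Theorem 90, $T_E$ is
rational as well.
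\end{proof}

\section{Rationality of $\Mb{E}$}
\label{s_main}

We can now prove the main result. We say that $E$ is {\it polygonal} if $N$
is a polygonal set for a Sylow $2$-subgroup $P$ of $G$, in the sense of
Section \ref{s_poly}. Since $d$ divides $n$, each hypothesis on $d$ below
follows from the same hypothesis on $n$.

\begin{thm}
\label{main}
Let $E$ be an \'etale algebra of degree $n\geq5$ over a field $k$, and let
$L=\Pic(\Mb{E})_{k_s}$.
\begin{enumerate}
\item The lattice $L$ is invertible if and only if $E$ is polygonal. If $E$
is not polygonal, then $\Mb{E}$ is not universally $\CH_0$-trivial, not
retract rational and not stably rational.
\item Suppose that $4\nmid d$. Then $\Mb{E}$ is retract rational if and only
if $E$ is polygonal. It is stably rational if and only if $L$ is stably
permutation.
\item Suppose that $8\nmid d$, or that $n<16$, or that $P$ is abelian and
$16\nmid d$. Then the following conditions are equivalent:
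\begin{enumerate}
\item $E$ is polygonal;
\item $\Mb{E}$ is stably rational over an extension of $k$ of odd degree;
\item $\Mb{E}$ is universally $\CH_0$-trivial.
\end{enumerate}
If moreover $G$ has a normal $2$-complement, for instance if $G$ is
nilpotent, they are equivalent to the stable rationality of $\Mb{E}$ over
$k$.
\end{enumerate}
\end{thm}

\begin{proof}
Part (1) follows from Propositions \ref{pic_adm} and \ref{class} and Theorem
\ref{q_rat}.

\paragraph*{Step 1.} We prove (2). Both conditions are necessary by (1) and
Theorem \ref{q_rat}. Suppose that $E$ is polygonal, and choose a lattice $J$
such that $L\oplus J$ is a permutation lattice. From (\ref{e_seq}) we get
$$
0\to\Pi\oplus J\to L\oplus J\to\Lambda_N\to0 .
$$
By Proposition \ref{torus}, $\Mb{E}$ is stably birational to the torus $T$
with character lattice $\Pi\oplus J$. This torus is a direct factor of a
quasi-trivial torus, which is an open subset of an affine space. So $T$ is
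retract rational. If $L$ is stably permutation, we may take $J$ to be a
permutation lattice, and then $T$ is rational.

\paragraph*{Step 2.} Suppose that $E$ is polygonal and that one of the
hypotheses of (3) holds. We show that the polygon can be chosen with
$r\leq8$ vertices.

By Proposition \ref{class}, the family of $N$ is pulled back from a row of
Example \ref{list}. The number $\ell$ in that row is the least length of a
$P$-orbit in $N$. It divides the length of every $P$-orbit, and hence it
divides $d$. In every row $r\leq2\ell$, which settles the case $8\nmid d$.
We also have $r\leq n$: in the last row, the two classes of maximal members
are stabilizers of points in two different orbits of length $m$. This
settles the case $n<16$. Finally, if $P$ is abelian, then
$r\leq\max(\ell,4)$.

\paragraph*{Step 3.} Suppose that $N$ is polygonal with $r\leq8$, and that
$G$ has a normal $2$-complement. Let $G$ act on the $r$-gon through the
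retraction $G\to P$. Let $E'$ be the \'etale algebra of this $G$-set, or of
two copies of it if $r=2$. Every $2$-subgroup of $G$ is conjugate into $P$.
So Lemma \ref{forget} shows that $M_E$ and $M_{E'}$ are stably birational.

If $E'$ has degree four, then $\Mb{E'}$ is a conic whose boundary is a
divisor of degree three, so $\Mb{E'}\cong\P^1$. If $E'$ has degree eight,
then $M_{E'}$ is rational by Proposition \ref{octagon}. In both cases
$\Mb{E}$ is stably rational. Together with (1) and Step 2, this shows that
(a) is equivalent to stable rationality when $G$ has a normal
$2$-complement.

\paragraph*{Step 4.} Assume (a). For each prime $p$, let $k_p$ be the fixed
field of a Sylow $p$-subgroup of $G$ in the splitting field of $E$. A
$p$-group has a normal $2$-complement, and for odd $p$ the polygonal
condition holds trivially with $r=2$. By Steps 2 and 3, $\Mb{E}$ is stably
rational over every $k_p$. The case $p=2$ is (b).

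Let $K\supset k$ be a field. By pull-back and push-forward along
$K\subset K\otimes k_p$, the kernel and the cokernel of the degree map on
$\CH_0((\Mb{E})_K)$ are killed by $[k_p:k]$. These degrees have no common
prime factor, so (c) holds.

Conversely, (c) implies (a) by (1). Over an extension of odd degree, $G$ is
replaced by a subgroup of odd index, which contains a Sylow $2$-subgroup of
$G$. So (b) also implies (a) by (1).
\end{proof}

\begin{cor}
Let $n\geq5$ and $16\nmid n$. If $G$ is cyclic, then $\Mb{E}$ is stably
rational. In particular, this holds for every $E$ of degree $n$ over a
finite field.
\end{cor}

\begin{proof}
A family of subgroups of a cyclic $2$-group has a single maximal member. So
$E$ is polygonal, and Theorem \ref{main}(3) applies.
\end{proof}

An action of a finite group on a complex variety $X$ is {\it stably
linearizable} if some $X\times\A^a$, with the trivial action on $\A^a$, is
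equivariantly birational to a linear representation.

\begin{cor}
Let $n\geq5$, and let $G\subset S_n$ act on $\Mb{0,n}$ over $\C$. If the
action is stably linearizable, then $\{1,\dots,n\}$ is a polygonal set for a
Sylow $2$-subgroup of $G$. The converse holds if $G$ has a normal
$2$-complement and either $8\nmid n$ or $n=8$.
\end{cor}

\begin{proof}
Let $V$ be a faithful representation of $G$, and let $E$ be the \'etale
algebra over $k=\C(V)^G$ defined by the $G$-set $\{1,\dots,n\}$. The form
$\Mb{E}$ is stably rational over $k$ if and only if
$\Mb{0,n}\times V\times\A^a$ is equivariantly birational over $V$ to
$V\times\A^b$, for some $a$ and $b$. The action on $\Mb{0,n}$ is faithful.
So, by Hilbert's Theorem 90, $\Mb{0,n}\times V$ is equivariantly birational
to $\Mb{0,n}\times\A^{\dim V}$. Thus stable rationality of $\Mb{E}$ implies
stable linearizability. The reverse implication holds because a twist of a
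linear representation is a vector space. Now apply Theorem \ref{main}.
\end{proof}

\begin{rem}
\label{open}
Theorem \ref{main} does not decide the polygonal forms that require
$r\geq16$. The first example is a cyclic extension of degree $16$. By part
(1), invertibility of the Picard lattice gives no obstruction for these
forms. By Lemma \ref{forget}, part (3) would hold for all $n$ if the forms
of $M_{0,r}$ with $G\subset\Delta_r$ were stably rational for every power of
two $r$. When $4\mid d$ and $G$ has no normal $2$-complement, we also do not
decide whether the polygonal forms are retract rational over $k$ itself.
\end{rem}

\end{document}
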